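\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bF{{\mathbb F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fr{{\mathfrak r}}
\newcommand\fP{{\mathfrak P}}
\newcommand\rH{{\rm H}}
\newcommand\rR{{\rm R}}
\newcommand\wA{\widehat{A}}
\newcommand\wB{\widehat{B}}
\newcommand\depth{{\rm depth}}
\newcommand\hgt{{\rm ht}}
\newcommand\pr{{\rm pr}}
\newcommand\rk{{\rm rk}}
\newcommand\Coker{{\rm Coker}}
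\newcommand\Frac{{\rm Frac}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Lie{{\rm Lie}}
\newcommand\Pic{{\rm Pic}}
\newcommand\Spec{{\rm Spec}}

\numberwithin{equation}{section}

\title[The Castelnuovo--de Franchis inequality]
{Generic vanishing and the Castelnuovo--de Franchis inequality
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X$ be a normal projective variety over an algebraically closed
field of positive characteristic, and $q$ the dimension of its
Albanese variety. We show that the generic vanishing theorem of Green
and Lazarsfeld holds in degree one when the Picard scheme of $X$ is
reduced. When the Albanese variety has no supersingular factor, we
prove the Castelnuovo--de Franchis theorem: either
$h^2(\cO_X) \geq 2q-3$, or $X$ maps onto a curve of genus at least
two. We also obtain a version of the inequality of Pareschi and Popa
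in higher dimensions. No assumption of liftability, ordinarity or
separability is made. The main tool is a syzygy theorem for
morphisms of complexes, which we apply to the Fourier--Mukai
transforms of $X$ and of its absolute integral closure.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:int}

Consider a normal projective variety $X$ of dimension $n$ over an
algebraically closed field $k$. Let $a : X \to A$ be its Albanese
morphism, and $q := \dim(A)$. The line bundles in $\Pic^0(X)$ are the
pullbacks of the homogeneous line bundles on $A$, and their cohomology
governs much of the geometry of $X$. For a smooth complex variety,
the generic vanishing theorem of Green and Lazarsfeld \cite{GL} gives
\begin{equation}\label{eqn:iGL}
\rH^i(X,L) = 0 \quad \text{for } i < \dim a(X)
\text{ and general } L \in \Pic^0(X).
\end{equation}
By the theorem of Castelnuovo and de Franchis, either $X$ maps onto
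a curve of genus at least $2$, or
\begin{equation}\label{eqn:iCdF}
h^2(X,\cO_X) \geq 2q - 3.
\end{equation}
Pareschi and Popa \cite{PP} extended this to the inequality
$\chi(\omega_X) \geq q - n$, for varieties with $\dim a(X) = n$ and
no higher irrational pencil. All three results rest on Hodge theory.

In characteristic $p > 0$, generic vanishing fails for morphisms to
abelian varieties, as shown by Hacon and Kov\'acs \cite{HK}.
It even fails for smooth surfaces (Filipazzi \cite{Fi}), although it
holds for surfaces which lift to $W_2(k)$ (Wang \cite{Wa}).
Hacon and Patakfalvi found a substitute, in which vanishing is replaced
with nilpotence under Frobenius (see \cite{HP16, HP20}). Baudin
used it to show that $h^0(\omega_X) \neq 0$ when
$\dim a(X) = n$ (see \cite{Ba}). For curves there is a theorem in the
opposite direction, due to Raynaud \cite{Ra}: Frobenius is injective
on $\rH^1(X,L)$ for general $L$.

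In this paper, we bound from below the part of the cohomology which
\emph{survives} Frobenius, and indeed every finite cover.
From now on, $k$ has characteristic $p > 0$. Our first result is
the inequality
\begin{equation}\label{eqn:ione}
h^1(X,L) \leq h^1(X,\cO_X) - q
\quad \text{for general } L \in \Pic^0(X),
\end{equation}
valid whenever $\dim a(X) \geq 2$ (Theorem \ref{thm:one}).
The right-hand side is zero exactly when the Picard scheme is
reduced. In that case (\ref{eqn:iGL}) holds for $i = 1$, and hence
holds in full for surfaces; moreover, $\rH^1(X,a^*M^{-1}) = 0$ for
every ample line bundle $M$ on $A$. The assumption on the Picard
scheme cannot be omitted, even for smooth varieties
(Example \ref{ex:sharp}). The proof also extends Raynaud's theorem to
all dimensions and all finite covers.

Next, let $\sigma$ be the dimension of the largest supersingular
abelian subvariety of $A$. We show that either $X$ maps onto a curve
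of genus at least $2$, or
\begin{equation}\label{eqn:itwo}
h^2(X,\cO_X) \geq 2q - 3 - \sigma
\end{equation}
(Theorem \ref{thm:CdF}). In particular, (\ref{eqn:iCdF}) holds
whenever $A$ contains no supersingular elliptic curve. Here the Picard
scheme may be non-reduced, the Albanese morphism may be inseparable,
and $A$ may have $p$-rank $0$.

We also obtain an analogue of the inequality of Pareschi and Popa
(Theorem \ref{thm:PP}). For instance, if a projective variety $X$ of
dimension $n \geq 2$, with arbitrary singularities, is generically
finite onto a subvariety of a simple abelian variety $A$ of dimension
$g$, then
\[
h^0(X,\omega_X \otimes L) \geq g - n \quad (L \in \Pic^0(A)),
\qquad h^0(X,\omega_X) \geq 2(g-n) + 1.
\]
The mod $p$ \'etale cohomology of the abelian covers of $X$ satisfies
a similar lower bound (Corollary \ref{cor:prank}).

Our starting point is Brion's description of the homogeneous vector
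bundles on $A$ in terms of the universal affine cover
$G_A \to A$. There, the vanishing of $\rH^i(G_A,\cO_{G_A})$ for
$i \geq 1$ determines the cohomology of all these bundles
(see \cite[\S 2.3]{Br}). To study their pullbacks to $X$, we use
another cover with vanishing properties: the absolute integral closure
$X^+$. Let $R$ be the local ring of the dual abelian variety at the
origin. The $R$-modules of finite length correspond to the
unipotent bundles on $A$, and the cohomology of these bundles on $X$
and $X^+$ is computed by complexes of flat $R$-modules, related by
a morphism
\[ f : K \longrightarrow K^+. \]
By theorems of Hochster--Huneke \cite{HH} and Bhatt \cite{Bh}, the
complex $K^+$ satisfies generic vanishing. We check this in
Section \ref{sec:plus}, which adapts to $X^+$ the arguments of
\cite{Ha, HP16}.

The new ingredient is in Section \ref{sec:syz}, which is pure
commutative algebra. Pareschi and Popa apply the syzygy theorem of
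Evans and Griffith \cite{EG} to the complex $K$. This is not possible
here: $K$ need not be exact in low degrees, and $K^+$ is not finitely
generated. We prove instead a syzygy theorem for the morphism $f$,
which bounds its generic rank from below (Theorem \ref{thm:syz}).
In degree one it comes down to the generalized principal ideal theorem
of Eisenbud and Evans \cite{EE}, and it plays the part of Raynaud's
computation of a determinant at the origin of the Jacobian.

The results are incomplete in two respects. We prove no vanishing
on $X$ itself in degrees $i \geq 2$. Also, we do not know whether the
term $\sigma$ can be removed from (\ref{eqn:itwo}). It arises from
a theorem of Pink and Roessler on subvarieties stable under
multiplication by $p$, which excludes supersingular factors.

\medskip

\noindent
{\bf Notation and conventions}. The field $k$ is algebraically closed
of characteristic $p > 0$. A \emph{variety} is an integral separated
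$k$-scheme of finite type. We write $\omega_X$ for the dualizing sheaf
of a projective variety $X$, and $\kappa(x)$ for the residue field of
a point $x$ of a scheme. A property holds for a \emph{general} point
if it holds for the closed points of a dense open subset.
The \emph{rank} of a linear map of modules over a domain is its rank
over the fraction field.

We denote by $A$ an abelian variety of dimension $g \geq 1$, by $\wA$
its dual, and by $\sigma$ the dimension of its largest supersingular
abelian subvariety. If $\sigma = 0$, we say that $A$ has
\emph{no supersingular factor}. By Poincar\'e reducibility, $\wA$
contains an abelian subvariety of dimension $g - \sigma$ with no
supersingular factor.

\section{Homogeneous line bundles on the absolute integral closure}
\label{sec:plus}

\subsection{Finite covers}
\label{subsec:covers}

Let $X$ be a projective variety, and choose an algebraic closure of
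$k(X)$. By a \emph{finite cover} of $X$ we mean its normalization in
a finite subextension. The inverse limit of the finite covers is the
\emph{absolute integral closure} $X^+$. It is a perfect scheme, affine
over $X$. The cohomology of the pullback of a vector bundle to $X^+$
is the direct limit of its cohomology on the finite covers.

We use the following results of Bhatt \cite[Thms.~1.5, 1.6]{Bh}.
The second one goes back to Hochster and Huneke \cite{HH}.

\begin{theorem}\label{thm:bhatt}

\begin{enumerate}

\item[{\rm (i)}] For any morphism of projective varieties
$b : X \to Z$, we have $\rR^j b_*(\cO_{X^+}) = 0$ for all $j \geq 1$.

\item[{\rm (ii)}] For any ample line bundle $M$ on a projective
variety $Z$, we have $\rH^i(Z^+,M^{-1}) = 0$ for all $i < \dim(Z)$.

\end{enumerate}

\end{theorem}

\begin{corollary}\label{cor:bhatt}
Let $b : X \to Z$ be a morphism of projective varieties, and $M$ an
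ample line bundle on $Z$. Then $\rH^i(X^+,b^*M^{-1}) = 0$ for all
$i < \dim b(X)$.
\end{corollary}

\begin{proof}
We may assume that $b$ is surjective. Let $U \subset Z$ be open and
affine. Since $b$ is proper, the sections of $\cO_{X^+}$ over the
preimage of $U$ are exactly the elements of $\overline{k(X)}$ which are
integral over $\cO(U)$. Thus $b_*(\cO_{X^+}) = \cO_{Z^+}$.
By (i) and the projection formula,
$\rH^i(X^+,b^*M^{-1}) = \rH^i(Z^+,M^{-1})$, and we conclude by (ii).
\end{proof}

\subsection{Generic vanishing}
\label{subsec:gv}

Consider a morphism $a : X \to A$. We denote by $\cP$ the pullback
of the normalized Poincar\'e bundle to $X \times \wA$, and by $\cP^+$
its pullback to $X^+ \times \wA$. A point $x \in \wA$, not necessarily
closed, defines a line bundle $L_x$ on $X_{\kappa(x)}$. We abbreviate
$\rH^i(X_{\kappa(x)},L_x)$ to $\rH^i(X,L_x)$, and likewise for $X^+$
and for any projective variety $Y$ mapping to $X$.

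Locally on $\wA$, the pullback maps $\rH^i(X,L_x) \to \rH^i(Y,L_x)$
are induced by a morphism of bounded complexes of free modules of
finite rank (see \cite[\S 5]{Mum}). Hence their rank is a
constructible function of $x$.

Every abelian subvariety $B \subset \wA$ is dual to a quotient
$A \to \wB$. Let $a_B : X \to \wB$ be the composite morphism, and set
\[ m(B) := \dim a_B(X). \]
The restriction of $\cP$ to $X \times B$ is the pullback of the
Poincar\'e bundle of $\wB \times B$. We say that $a$ is
\emph{generating} if $a(X)$ lies in no translate of a proper abelian
subvariety; equivalently, $m(B) \geq 1$ for all $B \neq 0$. The
numbers $m(B)$ do not change when $X$ is replaced with a finite cover.

\begin{lemma}\label{lem:zero}
Assume that $a$ is generating, and let $x \in \wA$ be a non-closed
point. Then $\rH^0(X,L_x) = 0$ and $\rH^0(X^+,L_x) = 0$.
\end{lemma}

\begin{proof}
It suffices to prove the first assertion, since it applies to all
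finite covers. An algebraically trivial line bundle on
$X_{\kappa(x)}$ with a nonzero section is trivial. By the seesaw
theorem, the points $x$ such that $L_x$ is trivial form a closed
subgroup of $\wA$, and $\cP\vert_{X \times B}$ is a pullback from $B$,
where $B$ is the reduced neutral component of that subgroup. Then
$a_B$ is constant, and hence $B = 0$.
\end{proof}

The next argument is that of Hacon \cite{Ha}, with Corollary
\ref{cor:bhatt} in place of Koll\'ar's vanishing theorem.

\begin{proposition}\label{prop:gv}
Let $B \subset \wA$ be an abelian subvariety, $y \in \wA(k)$ a torsion
point, and $x$ the generic point of $y + B$. Then
$\rH^i(X^+,L_x) = 0$ for all $i < m(B)$.
\end{proposition}

\begin{proof}
For any isogeny $A' \to A$, the morphism $a$ lifts to $A'$ on some
finite cover of $X$: normalize a component of $X \times_A A'$.
Taking for this isogeny the multiplication by the order of $y$, we see
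that $L_y$ is trivial on $X^+$. So we may assume that $y = 0$.
Replacing $a$ with $a_B$, we may also assume that $B = \wA$.

We show that the quasi-coherent sheaves
$\cH^i := \rR^i (\pr_{\wA})_*(\cP^+)$ vanish for $i < \dim a(X)$.
Otherwise, take the least $i$ with $\cH^i \neq 0$. There is an ample
line bundle $N$ on $\wA$ such that $\cH^i \otimes N$ has a nonzero
section. By the Leray spectral sequence,
\[
0 \neq \rH^0(\wA,\cH^i \otimes N)
= \rH^i(X^+ \times \wA, \cP^+ \otimes \pr_{\wA}^* N)
= \rH^i(X^+, a^* \widehat{N}),
\]
where the vector bundle $\widehat{N}$ on $A$ is the Fourier--Mukai
transform of $N$. By \cite[Prop.~3.11]{Mu}, the pullback of
$\widehat{N}$ under the isogeny $\wA \to A$ defined by $N$ is a direct
sum of copies of $N^{-1}$. On a finite cover $Y$ of $X$, the morphism
$a$ lifts to $b : Y \to \wA$, and $\dim b(Y) = \dim a(X)$. As
$Y^+ = X^+$, we get $\rH^i(Y^+,b^*N^{-1}) \neq 0$. This contradicts
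Corollary \ref{cor:bhatt}.
\end{proof}

To treat arbitrary points of $\wA$, we follow \cite{HP16} in using
a theorem of Pink and Roessler (see \cite[2.2, 4.1]{PR}, and
\cite[Thm.~2.3.6]{HP16} for this formulation).

\begin{theorem}\label{thm:PR}
Let $V$ be a closed subset of an abelian variety with no supersingular
factor. If $V$ is mapped into itself by multiplication by $p$, then
every irreducible component of $V$ of maximal dimension is a translate
of an abelian subvariety by a torsion point.
\end{theorem}

\begin{proposition}\label{prop:support}
Assume that $A$ has no supersingular factor. If $x \in \wA$ satisfies
$\rH^i(X^+,L_x) \neq 0$, then there is an abelian subvariety
$B \subset \wA$ such that
\[ \dim \overline{\{x\}} \leq \dim(B) \quad \text{and} \quad
m(B) \leq i. \]
\end{proposition}

\begin{proof}
Choose a finite cover $Y$ such that
$\rH^i(Y,L_x) \to \rH^i(X^+,L_x)$ is nonzero. Let $\Sigma$ be the set
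of all $z \in \wA$ such that $\rH^i(Y,L_z) \to \rH^i(X^+,L_z)$ is
nonzero, and let $V$ be its closure. The source of this map is
finite-dimensional. So $\Sigma$ is the intersection of the
constructible sets on which $\rH^i(Y,L_z) \to \rH^i(Y',L_z)$ is
nonzero, where $Y'$ runs over the finite covers of $Y$. Each of these
sets meets $V$ in a dense subset, and hence contains its generic
points. Thus, all generic points of $V$ lie in $\Sigma$.

We claim that $p \Sigma \subset \Sigma$. Let $z \in \Sigma$, and let
$\Omega$ be an algebraic closure of $\kappa(z)$. Pullback by the
absolute Frobenius gives compatible additive maps
\[
\rH^i(Y_{\Omega},L_z) \to \rH^i(Y_{\Omega},L_z^{\otimes p}), \qquad
\rH^i(X^+_{\Omega},L_z) \to \rH^i(X^+_{\Omega},L_z^{\otimes p}).
\]
The second one is bijective, since the scheme $X^+_{\Omega}$ is
perfect. As $L_z^{\otimes p}$ is obtained from $L_{pz}$ by a field
extension, the claim follows.

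So $pV \subset V$. By Theorem \ref{thm:PR}, a component of $V$ of
maximal dimension has the form $y + B$ with $y$ a torsion point.
Since $x \in V$, we have $\dim \overline{\{x\}} \leq \dim(B)$. The
generic point of $y + B$ lies in $\Sigma$, and hence $m(B) \leq i$ by
Proposition \ref{prop:gv}.
\end{proof}

\section{A syzygy theorem for morphisms of complexes}
\label{sec:syz}

For a domain $S$, we denote by $S^+$ its integral closure in an
algebraic closure of $\Frac(S)$. This construction commutes with
localization, and every surjection of domains $S \to \bar{S}$ extends
to a homomorphism $S^+ \to \bar{S}^+$. We will use the main theorem of
\cite{HH}: \emph{if $S$ is an excellent local domain of characteristic
$p$, then every system of parameters of $S$ is a regular sequence
on $S^+$.}

\subsection{Depth and order ideals}
\label{subsec:depth}

Let $S$ be a noetherian ring, $F$ a bounded complex of flat
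$S$-modules, and $M$ an $S$-module. No finiteness is assumed for
$F$ or $M$. For a prime ideal $\fp$, set
\[
e_F(\fp) := \inf \{ i : \rH^i(F \otimes \kappa(\fp)) \neq 0 \}, \quad
\depth_{\fp}(M) := \inf \{ j : \rH^j_{\fp}(M_{\fp}) \neq 0 \},
\]
where $\inf \emptyset = \infty$. If $S$ is an excellent domain of
characteristic $p$, then
\begin{equation}\label{eqn:HH}
\depth_{\fp}(S^+) = \hgt(\fp)
\end{equation}
by the theorem just quoted. We record a standard form of the
acyclicity lemma.

\begin{lemma}\label{lem:acyclic}
Let $n$ be an integer such that $\depth_{\fp}(M) + e_F(\fp) \geq n$
for all primes $\fp$ of $S$.

\begin{enumerate}

\item[{\rm (i)}] $\rH^j(F \otimes M) = 0$ for all $j < n$.

\item[{\rm (ii)}] The natural map
$\rH^n_{\fp}(F \otimes M_{\fp}) \to \rH^n(F \otimes M)_{\fp}$
is injective for all $\fp$.

\item[{\rm (iii)}] If $\depth_{\fp}(M) + e_F(\fp) > n$, then $\fp$ is
not an associated prime of $\rH^n(F \otimes M)$.

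\end{enumerate}

\end{lemma}

\begin{proof}
By flatness and induction on the length, $\rH^i(F \otimes N) = 0$
for any $S_{\fp}$-module $N$ of finite length and any $i < e_F(\fp)$.
Each $\rH^j_{\fp}(M_{\fp})$ is a filtered union of such modules.
So the spectral sequence
\[
\rH^i(F \otimes \rH^j_{\fp}(M_{\fp})) \Longrightarrow
\rH^{i+j}_{\fp}(F \otimes M_{\fp})
\]
shows that $\rH^j_{\fp}(F \otimes M_{\fp}) = 0$ for
$j < \depth_{\fp}(M) + e_F(\fp)$.

On the other hand, if $F \otimes M$ has no cohomology in degrees less
than $j$, then $\rH^j_{\fp}(F \otimes M_{\fp})$ is the $\fp$-power
torsion submodule of $\rH^j(F \otimes M)_{\fp}$. This submodule is
nonzero when $\fp$ is associated to $\rH^j(F \otimes M)$. Since every
nonzero module has an associated prime, (i) follows by induction
on $j$. Taking $j = n$ then gives (ii) and (iii).
\end{proof}

The next lemma is the generalized principal ideal theorem of Eisenbud,
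Evans and Bruns \cite{EE, Bru}, stated for a map to a flat module.
We include a proof in the case that we need.

\begin{lemma}\label{lem:PIT}
Let $(Q,\fn)$ be a regular local ring, and $h : C \to C'$ a linear map
of rank $\rho$, where $C$ is finitely generated and $C'$ is flat.
For any $c \in \fn C$, there is a prime ideal $\fq$ of height at most
$\rho$ such that $h(c) \in \fq C'$.
\end{lemma}

\begin{proof}
We may replace $C$ with its image, which has rank $\rho$. As $C'$ is
flat, $h$ factors through a free module of finite rank. Thus
$h(c) \in I C'$, where $I$ is the ideal of all $\lambda(c)$ for
$\lambda \in \Hom(C,Q)$. It remains to find a prime $\fq \supset I$ of
height at most $\rho$.

Write $c = \sum_{j=1}^s t_j c_j$ with $t_j \in \fn$ and $c_j \in C$.
The linear forms $\sum_j \lambda(c_j) y_j$ generate a prime ideal of
$\Frac(Q)[y_1,\ldots,y_s]$ of height at most $\rho$. Its contraction
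$\fP$ to $Q[y_1,\ldots,y_s]$ has the same height, and is contained in
$(y_1,\ldots,y_s)$. Localize $Q[y_1,\ldots,y_s]$ at
$(\fn,y_1,\ldots,y_s)$, and take the quotient by $\fP$ and the $s$
elements $y_j - t_j$. We obtain a nonzero ring of dimension at least
$\dim(Q) - \rho$, which is a quotient of $Q/I$. This yields
the prime $\fq$.
\end{proof}

\subsection{The rank inequality}
\label{subsec:rank}

In this subsection, $(R,\fm)$ is an excellent regular local ring of
characteristic $p$ and dimension $d$. We fix integers $n \geq 1$ and
$\tau \geq 0$, and a morphism $f : K \to F$ of complexes of $R$-modules
concentrated in degrees $0,\ldots,n$. The terms of $K$ are assumed to
be free of finite rank, and those of $F$ to be flat. We set
$C := \rH^n(K)$ and $C' := \rH^n(F)$. These modules are cokernels, so
their formation commutes with any base change.

\begin{theorem}\label{thm:syz}
Assume the following conditions:

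\begin{enumerate}

\item[{\rm (a)}] The map
$\rH^0(K \otimes R/\fm) \to \rH^0(F \otimes R/\fm)$ is nonzero.

\item[{\rm (b)}] $\rH^i(F \otimes \kappa(\fp)) = 0$ for all $i < n$
and all primes $\fp$ such that $\dim(R/\fp) > i + \tau$.

\end{enumerate}

\noindent
Then the map $f : C \to C'$ has rank at least $d - n - \tau$.
\end{theorem}

\begin{proof}
Let $\rho$ be this rank, and $x_1,\ldots,x_d$ a regular system of
parameters. We may assume that $d > n + \tau$.

We first reduce to the case where $\tau = 0$. If $\tau \geq 1$,
consider the generic hyperplane section
\[
R_1 := R[t_1,\ldots,t_d]_{\fm R[t_1,\ldots,t_d]}/
(t_1 x_1 + \cdots + t_d x_d).
\]
This is an excellent regular local ring of dimension $d - 1$, with
maximal ideal $\fm R_1$. Let $\fP$ be a non-maximal prime of $R_1$, and
$\fp$ its preimage in $R$. Then $\fp \neq \fm$, so $\sum t_j x_j$ is
nonzero modulo $\fp$. Hence
\[ \dim(R_1/\fP) \leq \dim(R_1/\fp R_1) = \dim(R/\fp) - 1. \]
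Since $F \otimes \kappa(\fP)$ is obtained from $F \otimes \kappa(\fp)$
by a field extension, it follows that $f \otimes R_1$ satisfies (b)
with $\tau - 1$ in place of $\tau$. It also satisfies (a). Taking
$\fP = 0$ shows that $R \to R_1$ is injective, so $\rho$ is unchanged.

By induction, we may thus assume that $\tau = 0$. Then (b) reads
\begin{equation}\label{eqn:e}
e_F(\fr) \geq \min(n, \dim(R/\fr)) \quad
\text{for all primes } \fr.
\end{equation}
Set $\fp := (x_{n+1},\ldots,x_d)$ and $\bar{R} := R/\fp$. We will
construct an element $c \in C$ such that
\begin{equation}\label{eqn:c}
\fm c \subset \fp C, \qquad
f(c) \otimes 1 \neq 0 \ \text{ in } C' \otimes \bar{R}^+.
\end{equation}

By (a), there is $u \in K^0$ such that $du \in \fm K^1$ and
$f(u) \notin \fm F^0$. Let $\varepsilon \in \rH^n_{\fm}(\bar{R})$ be
the class of $1/x_1 \cdots x_n$, which is killed by $\fm$. Then
$u \otimes \varepsilon$ is a cocycle, and defines an element
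\[
\xi \in \rH^0(K \otimes \rH^n_{\fm}(\bar{R}))
= \rH^n_{\fm}(K \otimes \bar{R})
\]
killed by $\fm$. Take for $c$ a lift of the image of $\xi$ in
$\rH^n(K \otimes \bar{R}) = C/\fp C$. Then $\fm c \subset \fp C$.

Since $x_1,\ldots,x_n$ is a regular sequence on $\bar{R}^+$, the class
$\varepsilon$ is nonzero in $\rH^n_{\fm}(\bar{R}^+)$. So it defines an
injection $R/\fm \to \rH^n_{\fm}(\bar{R}^+)$, which stays injective
after tensoring with the flat module $F^0$. Therefore
$f(\xi) = f(u) \otimes \varepsilon$ is nonzero in
\[
\rH^0(F \otimes \rH^n_{\fm}(\bar{R}^+))
= \rH^n_{\fm}(F \otimes \bar{R}^+).
\]
Every prime $\fr$ of $\bar{R}$ satisfies
$\hgt(\fr) + \dim(\bar{R}/\fr) = n$. In view of (\ref{eqn:HH}) and
(\ref{eqn:e}), Lemma \ref{lem:acyclic} applies to the ring $\bar{R}$,
the complex $F \otimes \bar{R}$ and the module $\bar{R}^+$. By its
part (ii), $\rH^n_{\fm}(F \otimes \bar{R}^+)$ injects into
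$C' \otimes \bar{R}^+$. The image of $f(\xi)$ is $f(c) \otimes 1$,
and this proves (\ref{eqn:c}).

Next, we find a large subscheme on which $f(c)$ vanishes generically.
By (\ref{eqn:e}), we have $e_F(\fr) \geq n$ for all $\fr \subset \fp$.
Lemma \ref{lem:acyclic} (i) then gives $\rH^j(F \otimes M) = 0$ for all
$R_{\fp}$-modules $M$ and all $j < n$. So $F_{\fp}$ is a flat
resolution of $C'_{\fp}$ which remains a resolution after any tensor
product; that is, $C'_{\fp}$ is flat. Also, $c \in \fp C_{\fp}$, since
$x_1 c \in \fp C$ and $x_1 \notin \fp$. By Lemma \ref{lem:PIT} applied
to $R_{\fp}$, there are a prime $\fq \subset \fp$ and an element
$s \in R \setminus \fp$ such that
\[ \hgt(\fq) \leq \rho, \qquad s f(c) \in \fq C'. \]

Finally, suppose that $\rho < d - n$. Then the local domain
$S := R/\fq$ has dimension greater than $n$. As $S$ is catenary,
(\ref{eqn:e}) gives
\[
\hgt(\fr) + e_{F \otimes S}(\fr) \geq \min(\hgt(\fr) + n, \dim(S))
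\]
for every prime $\fr$ of $S$. The right-hand side is at least $n$, and
exceeds $n$ if $\fr \neq 0$. By (\ref{eqn:HH}) and Lemma
\ref{lem:acyclic} (iii), the $S$-module $C' \otimes S^+$ is
torsion-free. Its element $f(c) \otimes 1$ is killed by $s$, and hence
is zero. Since $S \to \bar{R}$ extends to $S^+ \to \bar{R}^+$, this
contradicts (\ref{eqn:c}).
\end{proof}

\begin{corollary}\label{cor:syz}
Let $\fa$ be a prime ideal such that $R/\fa$ is regular. Assume that
{\rm (a)} holds, and that {\rm (b)} holds for the primes
$\fp \supset \fa$. Then $f : C \to C'$ has rank at least
$\dim(R/\fa) - n - \tau$.
\end{corollary}

\begin{proof}
We may assume that $r := \dim(R/\fa) - n - \tau$ is positive.
By Theorem \ref{thm:syz} applied to $R/\fa$, there are
$z_1,\ldots,z_r \in f(C)$ which are linearly independent in
$C' \otimes \kappa(\fa)$. Condition (b) gives
$\rH^{n-1}(F \otimes \kappa(\fa)) = 0$. Thus,
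$\rH^{n-1}(F \otimes M) = 0$ for all $R_{\fa}$-modules $M$ of finite
length, and the functor $M \mapsto C' \otimes M$ is exact on these
modules. By induction on the length, the map $M^r \to C' \otimes M$
given by $z_1,\ldots,z_r$ is injective. Taking
$M = R_{\fa}/\fa^j R_{\fa}$, we see that the coefficients of any
relation between $z_1,\ldots,z_r$ lie in
$\bigcap_j \fa^j R_{\fa} = 0$.
\end{proof}

\begin{remark}\label{rem:EG}
Let $C$ be a finitely generated module of projective dimension
$n \geq 1$, locally free on the punctured spectrum. Take for $f$ the
identity of its minimal resolution. Then Theorem \ref{thm:syz} gives
$\rk(C) \geq d - n = \depth_{\fm}(C)$, which is the syzygy theorem of
\cite{EG} for such modules. The idea of combining order ideals with
big Cohen--Macaulay modules comes from that paper.
\end{remark}

\section{Irregular varieties}
\label{sec:irr}

In this section, $X$ is a projective variety and $a : X \to A$ is a
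generating morphism. If $X$ is normal, we may take for $a$ the Albanese
morphism, provided that it is not constant. Then $\wA$ is the reduced
neutral component of the Picard scheme, and $g$ is the
\emph{irregularity} $q$ of $X$.

\subsection{The surviving cohomology}
\label{subsec:surv}

Let $R := \cO_{\wA,0}$, and let $\eta$ be the generic point of $\wA$.
Choose a finite affine open covering of $X$. It yields \v{C}ech
complexes $\check{K}$ and $K^+$ of flat $R$-modules, for $\cP$ on
$X \times \Spec(R)$ and $\cP^+$ on $X^+ \times \Spec(R)$. Their fibers
at $x \in \Spec(R)$ compute $\rH^*(X,L_x)$ and $\rH^*(X^+,L_x)$.
By \cite[\S 5]{Mum}, there is a quasi-isomorphism $K \to \check{K}$,
compatible with base change, where $(K,d)$ is a bounded complex of
free modules of finite rank. We take $K$ minimal, so that
\[ \rk(K^i) = h^i(X,\cO_X) \quad \text{for all } i. \]
The composite morphism $f : K \to K^+$ is nonzero on $\rH^0$ of the
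closed fibers, as it maps the constant function $1$ to itself.

For $n \geq 1$, denote by $\rho_n$ the rank of the map
\[
\Coker(K^{n-1} \to K^n) \longrightarrow
\Coker((K^+)^{n-1} \to (K^+)^n)
\]
induced by $f$. Also, set
\[ \tau_n := \max \{ \dim(B) - m(B) : m(B) < n \}, \]
where $B$ runs over the abelian subvarieties of $\wA$, including $0$.
Then $\tau_n \geq 0$. Equality means that $X$ maps onto every quotient
of $A$ in which its image has dimension less than $n$.

\begin{proposition}\label{prop:rho}

\begin{enumerate}

\item[{\rm (i)}] $\rho_1 \geq g - 1$.

\item[{\rm (ii)}] $\rho_n \geq g - \sigma - n - \tau_n$ for all
$n \geq 1$.

\item[{\rm (iii)}] If $1 \leq n < \dim a(X)$, then
$\rk(d^n) \geq \rho_n$ and
\[ h^{n+1}(X,\cO_X) \geq \rho_n + \rho_{n+1}. \]

\end{enumerate}

\end{proposition}

\begin{proof}
Discard the terms of $K$ and $K^+$ of degree greater than $n$. The
resulting morphism is as in \S \ref{subsec:rank} and satisfies (a).
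The rank considered there is $\rho_n$.

(i) For $n = 1$ and $\tau = 0$, condition (b) is Lemma \ref{lem:zero}.
So Theorem \ref{thm:syz} applies.

(ii) We may assume that $\sigma < g$. Let $B_0 \subset \wA$ be an
abelian subvariety of dimension $g - \sigma$ with no supersingular
factor, and $\fa \subset R$ its ideal. Let $x \in B_0$ satisfy
$\rH^i(X^+,L_x) \neq 0$ for some $i < n$. Proposition
\ref{prop:support}, applied to $a_{B_0}$, gives $B \subset B_0$ with
$m(B) \leq i$ and
\[
\dim \overline{\{x\}} \leq \dim(B) \leq m(B) + \tau_n \leq i + \tau_n.
\]
Thus (b) holds with $\tau = \tau_n$ for all primes containing $\fa$,
and we conclude by Corollary \ref{cor:syz}.

(iii) At the generic point, the map $\Coker(d^{n-1}) \to K^{n+1}$
induced by $d^n$ has kernel $\rH^n(X,L_{\eta})$. This kernel is mapped
by $f$ to $\rH^n(X^+,L_{\eta})$, which is zero by Proposition
\ref{prop:gv}. Hence $\rho_n \leq \rk(d^n)$. The second inequality
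follows, since $\rk(K^{n+1}) = \rk(d^n) + \rk(\Coker(d^n))$.
\end{proof}

\subsection{Generic vanishing in degree one}
\label{subsec:one}

Set
\[ \delta := h^1(X,\cO_X) - g. \]
For the Albanese morphism of a normal variety, $\delta = 0$ if and
only if the Picard scheme is reduced. Supersingular factors play no
role in this subsection.

\begin{theorem}\label{thm:one}

\begin{enumerate}

\item[{\rm (i)}] Let $\pi : Y \to X$ be a morphism of projective
varieties such that $a \circ \pi$ is generating. For general
$x \in \wA$, the kernel of
$\pi^* : \rH^1(X,L_x) \to \rH^1(Y,L_x)$ has dimension at most $\delta$.

\item[{\rm (ii)}] If $\dim a(X) \geq 2$, then
$h^1(X,L_x) \leq \delta$ for general $x \in \wA$.

\item[{\rm (iii)}] If $\dim a(X) \geq 2$ and $\delta = 0$, then
$\rR^i(\pr_{\wA})_*(\cP) = 0$ for $i \leq 1$. Moreover,
$\rH^1(X,a^*M^{-1}) = 0$ for every ample line bundle $M$ on $A$.

\end{enumerate}

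\end{theorem}

\begin{proof}
By constructibility, we may take $x = \eta$ in (i) and (ii). The map
$d^0 : R \to K^1$ is injective by Lemma \ref{lem:zero}, so its cokernel
has rank $g - 1 + \delta$.

(i) Let $F$ be the \v{C}ech complex of the pullback of $\cP$ to
$Y \times \Spec(R)$, for an affine covering which refines the preimage
of that of $X$. By Lemma \ref{lem:zero} for $Y$, Theorem \ref{thm:syz}
applies to the morphism $K \to F$ truncated in degree $1$, with
$\tau = 0$. So the map $\Coker(d^0) \to \Coker(F^0 \to F^1)$ has rank
at least $g - 1$. Its generic kernel has dimension at most $\delta$,
and contains the kernel of $\pi^*$.

(ii) By Proposition \ref{prop:rho} (i) and (iii), we have
$\rk(d^1) \geq g - 1$. Thus,
$h^1(X,L_{\eta}) = g - 1 + \delta - \rk(d^1) \leq \delta$.

(iii) Apply Lemma \ref{lem:acyclic} (i) to the \v{C}ech complex of
$\cP$ over an open affine subset $\Spec(S) \subset \wA$, with the
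module $S$ and with $n = 2$. Its assumption holds at $\eta$ by (ii)
and Lemma \ref{lem:zero}. It holds at the other non-closed points by
Lemma \ref{lem:zero}, and at the closed points since $g \geq 2$. This
gives the first assertion.

By Mukai's inversion theorem \cite[Thm.~2.2]{Mu}, the line bundle
$M^{-1}$, which has index $g$, is the Fourier--Mukai transform of
a vector bundle $E$ on $\wA$ placed in degree $0$. Therefore
\[
\rH^1(X,a^*M^{-1}) = \rH^1(\wA, \rR(\pr_{\wA})_*(\cP) \otimes E) = 0.
\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:surf}
Let $X$ be a smooth projective surface with reduced Picard scheme,
whose Albanese image is a surface. Then
$\rR^i(\pr_{\wA})_*(\cP) = 0$ for all $i \neq 2$. For general
$L \in \Pic^0(X)$, we have $\rH^i(X,\omega_X \otimes L) = 0$ for
$i \geq 1$, and $h^0(X,\omega_X \otimes L) = \chi(\cO_X)$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:one} (iii) with Serre duality.
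\end{proof}

\begin{remark}\label{rem:raynaud}
Let $X$ be a smooth curve of genus $\gamma$, and take for $\pi$ the
Frobenius morphism in Theorem \ref{thm:one} (i). When $A$ is the
Jacobian, we recover the theorem of Raynaud \cite[\S 4]{Ra} that the
bundle of locally exact differentials has a theta divisor. More
generally, let $B$ be any nonzero abelian subvariety of $\Pic^0(X)$.
For general $L \in B$, the space $\rH^1(X,L)$ has dimension
$\gamma - 1$, and $\delta = \gamma - \dim(B)$ for the morphism $a_B$.
So Frobenius has rank at least $\dim(B) - 1$ on that space.
\end{remark}

\begin{example}\label{ex:sharp}
(i) The bound in Theorem \ref{thm:one} (ii) is attained. Let $A'$ be an
abelian variety of dimension $g \geq 2$, and $Z$ a subscheme of length
$\ell \geq 1$ of its Frobenius kernel. Let $\nu : A' \to X$ be the
pinching of $Z$ to a reduced point. The Frobenius morphism of $A'$
factors through a finite morphism $a : X \to A := A'^{(p)}$, and
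$\nu_*(\cO_{A'})/\cO_X$ has length $\ell - 1$. The cohomology sequence
gives $h^1(X,\cO_X) = g + \ell - 1$, and $h^1(X,L_x) = \ell - 1$ for
general $x$.

(ii) Generic vanishing in degree one can fail for the Albanese morphism
of a smooth variety. We adapt a construction of Moret-Bailly \cite{MB}.
Let $A' \to A$ be an \'etale isogeny of degree $2$, where $g \geq 2$,
and let $E$ be a supersingular elliptic curve. The quotient $Y$ of
$A' \times E^N$ by the deck transformation of $A'$, acting by $-1$ on
$E^N$, is an abelian scheme over $A$. We have
$\Lie(Y/A) = P^{\oplus N}$ for a line bundle $P$ independent of $N$,
and the $p$th power map on $\Lie(Y/A)$ is zero. For a suitable $N$ and
a suitable ample line bundle $M$, there is a sub-bundle
$M^{-1} \subset P^{\oplus N}$. It is the Lie algebra of a subgroup
scheme $G \subset Y$, locally isomorphic to $\alpha_p$. Then
$X := Y/G$ is a smooth projective variety, and $a : X \to A$ is an
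abelian scheme.

Every morphism from $A' \times E^N$ to an abelian variety which is
invariant under the involution is constant along $E^N$. So $a$ is the
Albanese morphism. The dual abelian scheme of $X$ has Lie algebra
$\rR^1a_*(\cO_X)$. It contains the Cartier dual of $G$, whose Lie
algebra is $M$. As $a$ has a section, $\rH^1(X,a^*L)$ maps onto
$\rH^0(A,\rR^1a_*(\cO_X) \otimes L)$ for any $L \in \Pic^0(A)$. The
latter space contains $\rH^0(A,M \otimes L) \neq 0$.
\end{example}

\subsection{Inequalities of Castelnuovo--de Franchis type}
\label{subsec:CdF}

\begin{theorem}\label{thm:CdF}
Let $X$ be a normal projective variety of irregularity $q \geq 2$,
which admits no surjective morphism to a smooth projective curve of
genus at least $2$. Let $\sigma$ be the dimension of the largest
supersingular abelian subvariety of its Albanese variety. Then
\[ h^2(X,\cO_X) \geq \max(q - 1, \, 2q - 3 - \sigma). \]
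In particular, $h^2(X,\cO_X) \geq 2q - 3$ if the Albanese variety has
no supersingular factor.
\end{theorem}

\begin{proof}
Take for $a$ the Albanese morphism. Let $B \subset \wA$ be an abelian
subvariety with $m(B) = 1$. Since $X$ is normal, it maps onto the
normalization of the curve $a_B(X)$. That curve generates $\wB$, so its
geometric genus is at least $\dim(B)$. Hence $\dim(B) = 1$. It follows
that $\tau_2 = 0$ and $\dim a(X) \geq 2$. By Proposition
\ref{prop:rho},
\[
h^2(X,\cO_X) \geq \rho_1 + \rho_2
\geq (q - 1) + \max(0, \, q - \sigma - 2). \qedhere
\]
\end{proof}

As over the complex numbers, the value $2q - 3$ is attained by abelian
surfaces, and by smooth theta divisors in simple abelian threefolds.
The product of a curve of genus $2$ and a curve of genus $q - 2$ has
$h^2(\cO_X) = 2q - 4$.

\begin{theorem}\label{thm:PP}
Let $X$ be a projective variety of dimension $n$, and $a : X \to A$
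a generating morphism with $\dim a(X) = n$.

\begin{enumerate}

\item[{\rm (i)}] For every $x \in \wA(k)$, we have
\[ h^0(X,\omega_X \otimes L_x) \geq g - \sigma - n - \tau_n. \]

\item[{\rm (ii)}] If $A$ is simple and $n \geq 2$, then
$h^0(X,\omega_X \otimes L_x) \geq g - n$ for every $x \in \wA(k)$, and
$h^0(X,\omega_X) \geq 2(g-n) + 1$.

\end{enumerate}

\end{theorem}

\begin{proof}
(i) Since $K^{n+1} = 0$, the number $\rho_n$ is the rank of the map
\begin{equation}\label{eqn:top}
\rH^n(X,L_{\eta}) \longrightarrow \rH^n(X^+,L_{\eta}).
\end{equation}
By semicontinuity, $h^n(X,L_x) \geq \rho_n$ for all $x$. Now use
Proposition \ref{prop:rho} (ii) and the duality between
$\rH^n(X,L_{-x})$ and $\rH^0(X,\omega_X \otimes L_x)$.

(ii) A simple abelian variety of dimension at least $2$ contains no
elliptic curve, so $\sigma = 0$. Also, $\tau_{n-1} = \tau_n = 0$.
The first inequality follows from (i). By Proposition \ref{prop:rho},
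we have $h^n(X,\cO_X) \geq \rho_{n-1} + \rho_n \geq 2(g-n) + 1$.
\end{proof}

In the setting of Corollary \ref{cor:surf}, this gives
$\chi(\cO_X) \geq q - 2 - \sigma$ for any surface $X$ with no pencil of
genus at least $2$.

The classes counted by $\rho_n$ survive all powers of Frobenius, and
hence give rise to \'etale cohomology classes. For an integer $N$ prime
to $p$, let $X_N \to X$ be the pullback of the multiplication by $N$
in $A$. This is an \'etale cover of degree $N^{2g}$, possibly
disconnected. The following counting argument is modeled on that of
Raynaud \cite[\S 4]{Ra} for a curve in its Jacobian.

\begin{corollary}\label{cor:prank}
Keep the assumptions of Theorem \ref{thm:PP}, and let $N$ run over the
integers $p^e - 1$. Then
\[
\liminf_{e \to \infty} \,
\frac{\dim \rH^n_{\text{\rm \'et}}(X_N,\bF_p)}{N^{2g}} \geq \rho_n.
\]
In particular, this lower limit is at least $g - n$ if $n = 1$ or if
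$A$ is simple.
\end{corollary}

\begin{proof}
For $x \in \wA(k)$, let $r_j(x)$ be the rank of the $j$th iterate of
Frobenius, $\rH^n(X,L_x) \to \rH^n(X,L_{p^j x})$. This map is the
pullback under a finite morphism through which $X^+ \to X$ factors.
So the general value of $r_j$ is at least the rank $\rho_n$ of
(\ref{eqn:top}). As these values do not increase with $j$, there are
an integer $j$ and a divisor $D \subset \wA$ such that $r_j$ and
$r_{j+1}$ take one and the same value $r \geq \rho_n$ outside $D$.

Assume that $p^s x \notin D$ for all $s \geq 0$. For each $s$, the
equality $r_j(p^s x) = r_{j+1}(p^s x)$ says that Frobenius is injective
on the image of $\rH^n(X,L_{p^s x})$ in $\rH^n(X,L_{p^{s+j} x})$.
Hence $r_t(x) = r$ for all $t \geq j$.

The space $\rH^n(X_N,\cO_{X_N})$ is the direct sum of the
$\rH^n(X,L_x)$ for $x \in \wA[N]$, and Frobenius permutes the indices
by $x \mapsto px$. By Artin--Schreier theory,
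$\dim \rH^n_{\text{\rm \'et}}(X_N,\bF_p)$ is the rank of any large
iterate of Frobenius on that space. So it is at least $r$ times the
number of points of $\wA[N]$ whose orbit under $p$ avoids $D$. Each
orbit has at most $e$ elements.

It remains to check that $D$ contains $O(N^{2g-2})$ points of $\wA[N]$.
Fix a very ample divisor $H$. Let $\Gamma$ be an intersection of
$g - 1$ members of $\vert H \vert$ through $0$ which meets the image
of $D$ under multiplication by $N$ in a finite set. The preimage of
$\Gamma$ under multiplication by $N$ contains $\wA[N]$, and meets $D$
in at most $N^{2g-2} (H^{g-1} \cdot D)$ points. This proves the first
assertion. The second one follows from Proposition \ref{prop:rho}.
\end{proof}

\end{document}
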